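\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\class}[1]{\textup{\textsf{#1}}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\I}{\mathsf{i}}
\newcommand{\Fin}{\mathsf{f}}
\newcommand{\tow}{\mathrm{tow}}

\title{Acyclic Affine Petri and Workflow Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chistikov, Czerwi\'nski, Hofman, Mazowiecki and Sinclair-Banks showed that coverability is \class{PSPACE}-complete for acyclic Petri nets with resets, and left transfers and general affine updates open. We classify coverability and reachability in acyclic Petri nets and acyclic workflow nets for every non-trivial family of affine updates. Coverability is always \class{PSPACE}-complete. Reachability in workflow nets is \class{PSPACE}-, \class{EXPSPACE}- or \class{Tower}-complete, according to a simple condition on the columns of the matrices. Reachability in Petri nets is always undecidable. For resets, we also determine how many reset edges the lower bounds need. One edge makes coverability \class{PSPACE}-complete and reachability \class{Ackermann}-complete, and two edges make reachability undecidable.
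\end{abstract}

\section{Introduction}

A Petri net distributes tokens over finitely many places, and each of its transitions consumes and produces a fixed number of them. The \emph{reachability problem} asks whether one distribution of tokens, or marking, can be turned into another. It is \class{Ackermann}-complete~\cite{CO21,Ler21,LS19}. The \emph{coverability problem} is satisfied with any marking above the target, and is \class{EXPSPACE}-complete~\cite{Lip76,Rac78}.

Many models also need operations on the whole content of a place. A reset empties a place, which expresses cancellation. A transfer moves all its tokens elsewhere, which expresses a broadcast. One may also copy the content of a place, or multiply it by a constant. \emph{Affine Petri nets}~\cite{FMP04} include all of these: each transition multiplies the marking by a matrix of natural numbers. In such nets reachability is undecidable~\cite{AK76,DFS98} and coverability is \class{Ackermann}-complete~\cite{FFSS11,Sch10}.

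Chistikov, Czerwi\'nski, Hofman, Mazowiecki and Sinclair-Banks~\cite{CCHMS23} found that, for resets, the cost drops sharply if tokens flow along an acyclic graph. Coverability becomes \class{PSPACE}-complete. So does reachability in \emph{workflow nets}~\cite{Aal98}, where all flow leads from an initial place to a final place. Reachability in acyclic Petri nets with resets is undecidable. They left acyclic nets with transfers and acyclic affine nets for future work.

Their upper bounds rest on the numbers in a run being at most exponential, unless they are unbounded. This fails for affine nets. A transition that consumes a token from $p$ and doubles $q$ turns $N$ tokens in $p$ and one token in $q$ into $2^N$ tokens in $q$. A chain of such transitions has finitely many reachable markings, but their size is non-elementary. We show that this growth is irrelevant for coverability, and we determine exactly when it matters for reachability.

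\paragraph{Our results.}
Fix a family $\M$ of matrices, and call a net that uses only these matrices an \emph{$\M$-net}. A transition is \emph{special} if its matrix is not the identity, and $\M$ is \emph{non-trivial} if it contains such a matrix. Each column that differs from the corresponding column of the identity is a \emph{reset}, a \emph{transfer}, a \emph{copy} or a \emph{scaling}; see Section~\ref{sec:prelim}. The complexity depends only on which of these kinds occur, as Figure~\ref{fig:table} shows.

\begin{figure}[ht]
\centering\small
\begin{tabular}{l|c|c|c}
Columns occurring in $\M$ & Coverability, & Reachability, & Reachability,\\
 & Petri or workflow nets & workflow nets & Petri nets\\ \hline
no reset & \class{PSPACE} & \class{PSPACE} & undecidable\\
reset, no copy, no scaling & \class{PSPACE} & \class{PSPACE} & undecidable\\
reset and copy, no scaling & \class{PSPACE} & \class{EXPSPACE} & undecidable\\
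reset and scaling & \class{PSPACE} & \class{Tower} & undecidable
\end{tabular}
\caption{Acyclic $\M$-nets for a non-trivial family $\M$. Each problem is complete for the class shown. The nets of~\cite{CCHMS23} are the part of the second row in which all matrices are diagonal.}
\label{fig:table}
\end{figure}

For the coverability upper bound we work backwards from the target. A useful transition replaces a demand for tokens by a bounded demand on earlier places, whatever its matrix is.

\begin{theorem}\label{thm:cover}
Coverability in acyclic affine Petri nets is in \class{PSPACE}. A coverable marking $\vec n$ is covered by a run of length at most $\norm{\vec n}\cdot(k+2)^{n}$, where $n$ is the number of places and $k$ is the largest number of tokens consumed by a transition.
\end{theorem}

The matching lower bound holds for every non-trivial family, including those that can only add tokens. We use the matrices to force an acyclic net to work in consecutive rounds, each of which simulates one step of an arbitrary Petri net.

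\begin{theorem}\label{thm:coverhard}
For every non-trivial $\M$, coverability in acyclic workflow $\M$-nets is \class{PSPACE}-hard. If $\M$ has a reset or a transfer column, then one special transition suffices.
\end{theorem}

For reachability, large markings matter only if the net can both create them and discard them.

\begin{theorem}\label{thm:workflow}
For every non-trivial $\M$, reachability in acyclic workflow $\M$-nets is
\begin{enumerate}
\item[(a)] \class{Tower}-complete if $\M$ has a reset column and a scaling column;
\item[(b)] \class{EXPSPACE}-complete if $\M$ has a reset column and a copy column, but no scaling column;
\item[(c)] \class{PSPACE}-complete otherwise, and \class{PSPACE}-hard already with one special transition.
\end{enumerate}
\end{theorem}

The undecidability proof in~\cite{CCHMS23} uses a number of reset edges that grows with the simulated net. We reduce this number to two, which is optimal.

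\begin{theorem}\label{thm:petri}
For every non-trivial $\M$, reachability in acyclic $\M$-nets is undecidable with two special transitions, and \class{Ackermann}-hard with one. It is \class{Ackermann}-complete if the only special transition performs a single reset or a single transfer.
\end{theorem}

The upper bounds hold for binary encoding and the lower bounds for unary encoding. The lower bounds for workflow nets go from one token in the initial place to one token in the final place. We leave open whether reachability is decidable with a single special transition that performs a copy or a scaling.

\paragraph{Related work.}
The closest work is~\cite{CCHMS23}, and we take three ideas from it. These are geometric weights along a topological order, the splitting of a transition into a producing and a consuming half, and the use of a twin place to turn a reset into a zero test. Our recursive gadget in Section~\ref{sec:coverhard} has the binary shape of their quantifier gadgets, but works without resets. Backward search for coverability is classical~\cite{ACJT96}, as is repeated squaring~\cite{Lip76}.

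Classification by families of matrices follows Blondin and Raskin~\cite{BR21}. They treat reachability and integer reachability in affine vector addition systems with states, with no acyclicity assumption. Also without acyclicity, two reset, transfer or doubling arcs are known to give undecidability~\cite{DFS98}, and coverability is \class{EXPSPACE}-complete for strongly increasing affine nets~\cite{BFP12}. Kucharek and Hofman~\cite{KH26} relate integer reachability to the shape of the graph of transfers. Soundness of workflow nets with resets is studied in~\cite{BFHMO24}.

\section{Preliminaries}\label{sec:prelim}

We write $\vec v[p]$ for an entry of a vector and $\norm{\vec v}$ for the sum of the absolute values of its entries. Vectors are compared pointwise. A coordinate also denotes its unit vector, so $p+2q$ has one token in $p$ and two in $q$. Let $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$. The class \class{Tower} consists of the problems decidable in time, or equivalently space, $\tow(e(n))$ for some elementary function $e$. Hardness for \class{Tower} is under elementary reductions, and hardness for \class{Ackermann} is under primitive recursive reductions~\cite{Sch16}.

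\paragraph{Affine Petri nets.}
An \emph{affine Petri net} has a finite set $P$ of places and a finite set of transitions. Each transition $t$ has vectors $\pre t,\post t\in\N^P$ and a matrix $A_t\in\N^{P\times P}$. It can fire at a marking $\vec m\in\N^P$ if $\vec m\ge\pre t$, and the result is
\[
A_t(\vec m-\pre t)+\post t .
\]
So $t$ first \emph{consumes} $\pre t$. It then replaces each remaining token in a place $p$ by $A_t[q,p]$ \emph{children} in each place $q$. Finally it \emph{produces} $\post t$. Firing is monotone in $\vec m$. We write $t\colon\vec a\to\vec b$ when $\pre t=\vec a$ and $\post t=\vec b$. A transition is \emph{ordinary} if $A_t$ is the identity, and \emph{special} otherwise.

\paragraph{Acyclicity.}
A transition $t$ \emph{feeds} a place $q$ if $\post t[q]\ge1$, or $A_t[q,q]\ge2$, or $A_t[q,p]\ge1$ for some $p\ne q$. If $t$ does not feed $q$, then firing it at $\vec m$ leaves at most $\vec m[q]-\pre t[q]$ tokens in $q$. The \emph{flow graph} has an arc
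\begin{itemize}
\item from $p$ to $t$ if $t$ consumes from $p$;
\item from $t$ to $q$ if $t$ feeds $q$;
\item from $p$ to $q\ne p$ if $A_t[q,p]\ge1$ for some $t$.
\end{itemize}
The net is \emph{acyclic} if this graph is. Its places can then be numbered $p_1,\dots,p_n$ so that:
\begin{enumerate}
\item[(A1)] every $A_t$ is lower triangular, that is, no child lies in an earlier place than its parent;
\item[(A2)] if $t$ consumes from $p_i$ and feeds $p_j$, then $i<j$.
\end{enumerate}
Nets with resets are those whose matrices are diagonal with entries in $\{0,1\}$, and a \emph{reset edge} is a zero on such a diagonal. Resets contribute no arcs, so for these nets our definition is that of~\cite{CCHMS23}.

\begin{remark}
Transfers cannot be exempted from acyclicity as resets are. In any net with resets, redirect all production into new buffer places, reset each buffer together with its place, and add one transition that transfers every buffer to its place. Coverability is unchanged, hence \class{Ackermann}-hard, and every cycle passes through a transfer.
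\end{remark}

\paragraph{Workflow nets.}
An acyclic affine net is a \emph{workflow net} if it has places $\I$ and $\Fin$ such that every place and transition lies on a path of consumption and production arcs from $\I$ to $\Fin$. Such a net is \emph{proper}, meaning that $\pre t\ne\vec0$ and $\post t\ne\vec0$ for all $t$.

\paragraph{Families of matrices.}
Let $\M$ be any set of square lower triangular matrices over $\N$, of any dimensions. By (A1), other matrices are of no use in acyclic nets. A transition $t$ \emph{applies} a $d\times d$ matrix $A$ to distinct places $(q_1,\dots,q_d)$ if $A_t[q_i,q_j]=A[i,j]$ for all $i,j$, and $A_t$ agrees with the identity elsewhere. In an \emph{$\M$-net}, every special transition applies a matrix from $\M$. Column $j$ of $A$ is
\begin{itemize}
\item a \emph{reset} if it is zero;
\item a \emph{transfer} if it is non-zero and $A[j,j]=0$;
\item a \emph{copy} if $A[j,j]=1$ and it has another non-zero entry;
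\item a \emph{scaling} if $A[j,j]\ge2$.
\end{itemize}
Any other column is the $j$-th unit vector, and is called \emph{trivial}.

\paragraph{Decision problems.}
Given a net and markings $\vec m$ and $\vec n$, \emph{reachability} asks for a run, that is, a sequence of firings, from $\vec m$ to $\vec n$. \emph{Coverability} asks for a run from $\vec m$ to some $\vec n'\ge\vec n$.

\section{Upper Bounds}

Fix an instance with an acyclic net, and number the places as in (A1) and (A2). Let $k=\max_t\norm{\pre t}$, and define the \emph{weight} of a marking by
\[
w(\vec v)=\sum_{j=1}^n (k+2)^j\,\vec v[p_j].
\]
By (A2),
\begin{equation}\label{eq:pre}
w(\pre t)\le k(k+2)^{j-1}\qquad\text{whenever $t$ feeds $p_j$.}
\end{equation}

\subsection{Coverability in Acyclic Affine Petri Nets}

\begin{lemma}\label{lem:back}
Suppose that firing $t$ at $\vec x$ leads to $\vec y\ge\vec b$, and that $\vec x\not\ge\vec b$. Then there is a marking $\vec a\le\vec x$ with $w(\vec a)<w(\vec b)$ such that firing $t$ at $\vec a$ leads to a marking that is at least $\vec b$.
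\end{lemma}

\begin{proof}
Choose $j$ with $\vec x[p_j]<\vec b[p_j]$. The firing increases $p_j$, so $t$ feeds $p_j$.

In every place $p$, select $\vec b[p]$ of the tokens of $\vec y$. Each selected token is either produced by $t$ or is the child of exactly one token of $\vec x-\pre t$. Let $\vec z\le\vec x-\pre t$ count the tokens that have a selected child. Then $A_t\vec z+\post t\ge\vec b$. Hence $\vec a=\vec z+\pre t$ has all the required properties, except possibly the bound on its weight.

Match each token of $\vec z$ with one of its selected children. The matching is injective, and by (A1) no token weighs more than the child it is matched with. Since $\vec z[p_j]\le\vec x[p_j]<\vec b[p_j]$, some selected token in $p_j$ is either unmatched or matched with a token from an earlier place. Therefore
\[
w(\vec z)\le w(\vec b)-(k+2)^j+(k+2)^{j-1}.
\]
Adding~\eqref{eq:pre} gives $w(\vec a)\le w(\vec b)-(k+2)^{j-1}<w(\vec b)$.
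\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Start with $\vec b=\vec n$, and accept as soon as $\vec m\ge\vec b$. Otherwise, guess a transition $t$ and a marking $\vec a$ with $w(\vec a)<w(\vec b)$. Check that firing $t$ at $\vec a$ leads to a marking that is at least $\vec b$, and continue with $\vec a$ in place of $\vec b$.

If the procedure accepts, then by monotonicity the guessed transitions, in reverse order, form a covering run. Conversely, suppose that a run from $\vec m$ covers $\vec b$. We show by induction on its length that the procedure can accept from $\vec b$. This is clear if $\vec m\ge\vec b$, and in particular for the empty run. Otherwise, let $\vec x$ be the marking before the last step. If $\vec x\ge\vec b$, drop that step. If not, Lemma~\ref{lem:back} provides a valid guess $\vec a$ that is covered by the shorter run.

The weight starts at $w(\vec n)\le\norm{\vec n}(k+2)^n$ and decreases in each iteration. This bounds the number of iterations and every stored entry. So the procedure uses polynomial space, and Savitch's theorem applies.
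\end{proof}

\begin{remark}
The proof for resets in the arXiv version of~\cite{CCHMS23} searches forwards. It lets a transition whose input places all hold $\omega$ tokens put $\omega$ tokens in the output places that it does not reset. This rule overapproximates when a transition resets its own input. Let $t_1$ reset $q$ and produce a token in $p$. Let $t_2$ consume a token from $p$, reset $p$, and produce a token in $q$. From the empty marking, $q$ never holds two tokens, but the rule gives it $\omega$. The proof above uses no acceleration and includes this case.
\end{remark}

\subsection{Reachability in Acyclic Affine Workflow Nets}

Let $K\ge2$ bound $\norm{\vec m}$, all $\norm{\pre t}$ and $\norm{\post t}$, and the sum of the entries of each $A_t$. We can choose $K$ with polynomially many bits.

\begin{lemma}\label{lem:bounds}
In a proper acyclic net, every marking on a run from $\vec m$ to $\vec n$ has norm at most
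\begin{enumerate}
\item[(i)] $w(\vec n)$, if there is no reset column;
\item[(ii)] $K^n$, if there is no copy column and no scaling column;
\item[(iii)] $K^{5^n}$, if there is no scaling column;
\item[(iv)] the $n$-th iterate of $S\mapsto(3S)^{S+1}$ at $K$, in all cases.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every token has a child, so by (A1) the matrices do not decrease the weight. Every transition $t$ produces a token in some $p_j$, so $w(\post t)>w(\pre t)$ by~\eqref{eq:pre}. Hence the weight increases along the run, and it ends at $w(\vec n)$.

(ii) Give a token in $p_j$ the value $K^{n-j}$. A matrix either leaves a token where it is, or replaces it by at most $K$ tokens in later places. Every transition consumes a token from some $p_i$, and produces at most $K$ tokens, all in places after $p_i$. So the total value never increases, and it starts at $K^n$ or less.

(iii) and (iv). Fix the run. Let $G_j$ be $\vec m[p_j]$ plus the sum of all increases of $p_j$ in single steps. Then $p_j$ never holds more than $G_j$ tokens. Put $S_j=K+G_1+\dots+G_j$. It suffices to bound $S_n$.

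A transition that consumes from $p_i$ does not feed $p_i$, by (A2), so it strictly decreases $p_i$. Hence at most $G_i$ steps consume from $p_i$. Now fix $j$ and write $S=S_{j-1}\ge K$. A step that increases $p_j$ feeds it, and so, by properness and (A2), it consumes from some $p_i$ with $i<j$. There are therefore at most $S$ such steps. By (A1), each of them takes the content of $p_j$ from $x$ to at most
\[
A_t[p_j,p_j]\cdot x+KS+K\ \le\ A_t[p_j,p_j]\cdot x+2S^2 .
\]
Without scaling columns, $G_j\le K+2S^3$, so $S_j\le2S+2S^3\le S^5$. This gives (iii).

In general, let $g\ge x$ be $\vec m[p_j]$ plus the increases so far. An increasing step takes $g$ to at most $Kg+2S^2\le3S\cdot\max(g,S)$. Thus $G_j\le S(3S)^S$ and $S_j\le(3S)^{S+1}$. This gives (iv).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:workflow}]
Guess a run step by step, storing only the current marking, and reject if the bound of Lemma~\ref{lem:bounds} is exceeded. In case (c), either (i) or (ii) applies, so polynomial space suffices. In case (b), exponential space suffices by (iii). In case (a), the bound (iv) is a tower of exponentials of height $O(n)$ topped by $K$. Savitch's theorem removes the nondeterminism.
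\end{proof}

\section{Lower Bounds}

\subsection{Simulating Cyclic Systems}

All four lower bounds use the tools of this subsection. The first lets us build proper nets in place of workflow nets.

\begin{lemma}\label{lem:wrap}
Given a proper acyclic $\M$-net and markings $\vec m,\vec n$, one can construct in polynomial time an acyclic workflow $\M$-net with the same special transitions, in which $\Fin$ is reachable (coverable) from $\I$ if and only if $\vec n$ is reachable (coverable) from $\vec m$ in the given net.
\end{lemma}

\begin{proof}
Let $\vec 1$ have one token in each old place. Add places $\I,\Fin,z$ and the ordinary transitions
\[
\mathit{start}\colon\I\to\vec m+z,\qquad
\mathit{stop}\colon\vec n+z\to\Fin,\qquad
2\I\to\vec1+z,\qquad
\vec1+2z\to\Fin .
\]
The net is still acyclic. The last two transitions put every old place on a path from $\I$ to $\Fin$, and properness does the same for every old transition. These two transitions never fire in a run from $\I$. Such a run begins with $\mathit{start}$, and fires each of $\mathit{start}$ and $\mathit{stop}$ at most once. It covers $\Fin$ exactly if it fires $\mathit{stop}$, which proves the claim for coverability. If it ends in $\Fin$, then its last step is $\mathit{stop}$, because the other steps produce tokens outside $\Fin$. The marking before that step is $\vec n+z$. The converse is immediate.
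\end{proof}

\paragraph{Attaching a column.}
Let $t$ be an ordinary transition that precedes a place $p$ in a topological order of the flow graph. In particular, $t$ does not consume from $p$. Let $A$ be a lower triangular $d\times d$ matrix. To \emph{attach column $j$ of $A$ to $(t,p)$}, put $q_j=p$, add initially empty \emph{auxiliary} places $q_i$ for $i\ne j$, and let $t$ apply $A$ to $(q_1,\dots,q_d)$. The net stays acyclic, because we can replace $p$ by $q_1,\dots,q_d$ in the order. No other transition will put tokens in these auxiliary places, so the following hold.
\begin{enumerate}
\item[(F1)] The places $q_1,\dots,q_{j-1}$ stay empty. If $p$ holds $x$ tokens when $t$ fires, then the matrix leaves $A[j,j]\,x$ tokens in $p$, and at least $A[i,j]\,x$ tokens in $q_i$ for $i>j$.
\item[(F2)] If $p$ is empty whenever $t$ fires, or if the column is a reset, then all auxiliary places stay empty.
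\end{enumerate}

\paragraph{Zero tests.}
We temporarily allow an ordinary transition to \emph{test} one place, so that it fires only when that place is empty. The tests of an acyclic net are \emph{admissible} if no special transition applies its matrix to a tested place, and some topological order puts every testing transition before the place it tests.

\begin{lemma}\label{lem:zero}
Let $A$ be a lower triangular matrix other than the identity. In a reachability instance with admissible tests, each test can be replaced by an application of $A$ on the same transition. This takes polynomial time and preserves acyclicity, properness and the answer.
\end{lemma}

\begin{proof}
We attach a column of $A$ in place of each test, and require the auxiliary places to be empty in the target.

Suppose first that $a=A[j,j]\ne1$ for some $j$, and use column $j$. Give each tested place $p$ a twin $p'$ with the same consumption and production arcs, and the same initial and target content. By (F2), a run of the old net is also a run of the new one. Conversely, take a run of the new net that reaches the target. The content of $p$ minus that of $p'$ is zero at the start and at the end. By (F1), it changes only at former tests of $p$, and then by $(a-1)x$, where $x$ is the content of $p$. No two of these changes have opposite signs, so they all vanish. Thus every test would have succeeded.

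Otherwise, the diagonal of $A$ consists of ones, and $A[i,j]\ge1$ for some $i>j$. Use column $j$. The auxiliary place $q_i$ never loses tokens, and by (F1) it gains some whenever the test would have failed. Together with (F2), this shows that the runs reaching the target are the same in both nets.
\end{proof}

\paragraph{The core and the clock.}
A \emph{vector addition system} (VAS) is a finite set $V$ of rules $\vec v\in\Z^D$. A rule $\vec v$ leads from $\vec x\in\N^D$ to $\vec x+\vec v$ if this vector is non-negative. In a \emph{VAS with tests}, a rule may also require one coordinate of $\vec x$ to be zero. Write $\vec v=\vec v_+-\vec v_-$ for the decomposition into positive and negative parts.

The \emph{core} of $V$ is a net with the places $D$, $g$, $e$, and $h_{\vec v}$ for each rule $\vec v$. Its transitions are
\[
t^+_{\vec v}\colon g\to\vec v_++h_{\vec v},\qquad\qquad
t^-_{\vec v}\colon\vec v_-+h_{\vec v}\to e,
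\]
and $t^+_{\vec v}$ inherits the test of $\vec v$, if there is one. A topological order is: $g$, all $t^+_{\vec v}$, the places $D$ and $h_{\vec v}$, all $t^-_{\vec v}$, and $e$.

We will embed the core in larger nets that interact with it by putting tokens in $g$ and removing tokens from $e$. The places $g$ and $h_{\vec v}$ are initially empty. The arrival of a token in $g$ is a \emph{request}, and a firing of some $t^-_{\vec v}$ is a \emph{reply}. A run is \emph{orderly} if its requests and replies form a sequence in $(\text{request}\ \text{reply})^*$.

\begin{claim}\label{clm:core}
In an orderly run, the initial and final contents of $D$ are joined by a run of $V$.
\end{claim}

\begin{proof}
The total content of $g$ and all $h_{\vec v}$ is the number of requests minus the number of replies. In an orderly run it is always $0$ or $1$, and it ends at $0$. So the transitions of the core fire in consecutive pairs $t^+_{\vec v}t^-_{\vec v}$. Such a pair can fire with $\vec x$ in $D$ exactly if the rule $\vec v$ applies at $\vec x$, and it leaves $\vec x+\vec v$ in $D$.
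\end{proof}

The \emph{clocked net} $\mathcal C(V)$ extends the core by places $r$ and $c$, with $c$ initially empty, and by a transition
\[
s\colon r\to g+c\qquad\text{that tests $c$.}
\]
Each $t^-_{\vec v}$ now also consumes a token from $c$. This net is proper and acyclic, and putting $r,s,c$ first in the order shows that its tests are admissible. The content of $c$ is the number of requests minus the number of replies. Therefore \emph{every run that ends with $c$ empty is orderly}. Conversely, each step of $V$ is simulated by $s\,t^+_{\vec v}t^-_{\vec v}$, which moves one token from $r$ to $e$.

\subsection{Coverability in Acyclic Affine Workflow Nets}\label{sec:coverhard}

\begin{fact}\label{fact:pspace}
Given a VAS $V$ without tests, vectors $\vec x,\vec y$ and a number $\ell$, all in unary, it is \class{PSPACE}-hard to distinguish between the following cases: $V$ has a run of length exactly $2^\ell$ from $\vec x$ to $\vec y$; or $\vec y$ is not coverable from $\vec x$.
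\end{fact}

\begin{proof}
Reachability is \class{PSPACE}-hard for Petri nets in which no place ever holds two tokens~\cite{CEP95}. Take such a net with $n$ places. A shortest run to the target, if one exists, has fewer than $2^n$ steps. Add a complement to each place, so that each pair always holds one token. The target is now coverable only if it is reachable. Replace each transition $t$ by two rules $-\pre t+o_t$ and $\post t-o_t$, where $o_t$ is a new coordinate. This preserves coverability, since the second rule can always be applied directly after the first. Finally, add the zero rule for padding, and put $\ell=n+1$.
\end{proof}

Fix such an instance. We construct proper acyclic $\M$-nets in which the target is reachable in the first case and not coverable in the second. Theorem~\ref{thm:coverhard} then follows from Lemma~\ref{lem:wrap}.

\subsubsection*{Part One: $\M$ has a reset or a transfer column}

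Extend $\mathcal C(V)$ by the ordinary transitions $r_i\to2r_{i-1}$ and $2e_{i-1}\to e_i$ for $1\le i\le\ell$, where $r_0=r$ and $e_0=e$. Call this net $\mathcal C_\ell(V)$. The initial marking is $\vec x+r_\ell$ and the target is $\vec y+e_\ell$. If $V$ has a run of length $2^\ell$ from $\vec x$ to $\vec y$, then the target is reachable.

Now remove the test from $s$, and attach a column with diagonal entry $0$ to $(s,c)$. The run just mentioned survives, by (F2). Conversely, take any covering run. It fires $s$ at most $2^\ell$ times, and it has at least $2^\ell$ replies. Each firing of $s$ empties $c$ and then produces one token there, and each reply consumes a token from $c$. So all these tokens are consumed by replies. Hence $c$ is empty whenever $s$ fires, and also at the end. The run is thus orderly, and $\vec y$ is coverable in $V$ by Claim~\ref{clm:core}. The only special transition is $s$.

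\subsubsection*{Part Two: all diagonal entries in $\M$ are positive}

Now no matrix can destroy a token, so cheating cannot be punished by a loss. Instead, we make the target depend on the extra tokens that a matrix creates when it fires at the right moment.

\paragraph{The construction.}
Choose $A\in\M$ other than the identity, and let $j$ be its last non-trivial column. This column is a copy or a scaling, so its entries sum to at least $2$. Start from the core of $V$, and put $g_0=g$ and $e_0=e$. For each \emph{level} $i=1,\dots,\ell$, add places $g_i,e_i,u_i,u_i',u_i'',p_i$ and the transitions
\begin{align*}
\alpha_i&\colon g_i\to g_{i-1}+u_i+u_i', &
\beta_i&\colon e_{i-1}+u_i\to p_i,\\
\gamma_i&\colon u_i'\to g_{i-1}+u_i'', &
\delta_i&\colon e_{i-1}+u_i''+\vec k_i\to e_i .
\end{align*}
Attach column $j$ to $(\gamma_i,p_i)$. The vector $\vec k_i$ is that column, read as a marking of $p_i$ and its auxiliary places, so $\norm{\vec k_i}\ge2$. By (F1) and the choice of $j$, the matrix of $\gamma_i$ replaces each token in $p_i$ by $\vec k_i$ and changes nothing else.

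The net is proper. For a topological order, list $g_i,\alpha_i,u_i,u_i',\gamma_i,u_i''$ for $i=\ell,\dots,1$, and then the core. After that, for $i=1,\dots,\ell$, list $\beta_i$, the place $p_i$ among its auxiliary places, $\delta_i$ and $e_i$. The initial marking is $\vec x+g_\ell$ and the target is $\vec y+e_\ell$.

\paragraph{From runs of $V$ to runs of the net.}
Let a \emph{$0$-block} be a pair $t^+_{\vec v}t^-_{\vec v}$. Let an \emph{$i$-block} be a sequence $\alpha_i\,\sigma\,\beta_i\gamma_i\,\sigma'\,\delta_i$, where $\sigma$ and $\sigma'$ are $(i-1)$-blocks. By induction, an $i$-block simulates $2^i$ steps of $V$, moves a token from $g_i$ to $e_i$, and leaves no other tokens behind. So a run of $V$ of length $2^\ell$ from $\vec x$ to $\vec y$ yields a run to the target.

\paragraph{From covering runs to runs of $V$.}
Fix a covering run. A request at level $i$ is the arrival of a token in $g_i$, where the initial token in $g_\ell$ counts as an arrival. A reply at level $i$ is the arrival of a token in $e_i$. In every prefix of the run and at every level,
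\begin{equation}\label{eq:replies}
\text{there are at most as many replies as requests.}
\end{equation}
At level $0$ this is due to the places $h_{\vec v}$. At level $i\ge1$ it holds because $\delta_i$ fires at most as often as $\gamma_i$, which fires at most as often as $\alpha_i$. Level $\ell$ has one request and at least one reply, so the run is orderly at level $\ell$.

\begin{claim}
If the run is orderly at level $i\ge1$, then it is orderly at level $i-1$.
\end{claim}

\begin{proof}
Call $g_i,u_i,u_i',u_i'',p_i$ and the auxiliary places of $p_i$ \emph{private}. Each of the four transitions of level $i$ consumes from a private place.

Consider a request at level $i$ before which all private places are empty, as they are before the first request. A reply, which is a firing of $\delta_i$, occurs before any further request. Until that reply, $\alpha_i$ fires at most once, and so $\beta_i$ and $\gamma_i$ fire at most once each, after $\alpha_i$. The reply needs a token in $u_i''$, so $\gamma_i$ does fire. If $\beta_i$ did not fire before $\gamma_i$, then $p_i$ and its auxiliary places would hold at most one token in total, and $\delta_i$ could not consume $\vec k_i$. So the order is $\alpha_i\beta_i\gamma_i\delta_i$. Afterwards all private places are empty again, and none of the four transitions can fire until the next request.

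By induction, the transitions of level $i$ fire in the order $(\alpha_i\beta_i\gamma_i\delta_i)^N$ for some $N$. The requests at level $i-1$ are the firings of $\alpha_i$ and $\gamma_i$. Each firing of $\beta_i$ or $\delta_i$ consumes a token from $e_{i-1}$. Hence, at level $i-1$, the $m$-th reply occurs before the $(m+1)$-st request, and there are at least as many replies as requests in total. Together with~\eqref{eq:replies}, this proves the claim.
\end{proof}

The run is therefore orderly at level $0$, and $\vec y$ is coverable in $V$ by Claim~\ref{clm:core}. This completes the proof of Theorem~\ref{thm:coverhard}.\qed

\subsection{Reachability in Acyclic Affine Workflow Nets}

A \emph{counter machine} has instructions that change its state while incrementing a counter, decrementing it, or testing it for zero. We may assume that no instruction leads from a state to itself. The machine is then a VAS with tests, with one coordinate for each state and each counter. It \emph{accepts} if it can go from its initial state $q_0$ to its final state $q_f\ne q_0$, with all counters zero at both ends. Acceptance is undecidable~\cite{Min67}.

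A Turing machine that halts within space $S$ can be simulated by a counter machine in $2^{O(S)}$ steps, by the standard encoding of the tape in counters~\cite{FMR68}. Taking $S$ to be exponential, or a tower of elementary height, gives the following.

\begin{fact}\label{fact:cm}
Given a counter machine and $\ell$ in unary, consider the problem of distinguishing machines that accept within $B(\ell)$ steps from machines that do not accept. It is \class{EXPSPACE}-hard for $B(\ell)=2^{2^\ell}$, and \class{Tower}-hard for $B(\ell)=\tow(\ell)$.
\end{fact}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:workflow}]
For (c), take the net $\mathcal C_\ell(V)$ of Section~\ref{sec:coverhard}, with its one test. A run to its target ends with $c$ empty and is thus orderly. So the target is reachable exactly in the first case of Fact~\ref{fact:pspace}. Now apply Lemmas~\ref{lem:zero} and~\ref{lem:wrap}.

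For (a) and (b), let $V$ be the machine from Fact~\ref{fact:cm}. We extend $\mathcal C(V)$ by a \emph{pump} that can put at least $B(\ell)$ tokens in $r$, and by transitions that remove the leftovers. The pump has places $r_0,\dots,r_\ell$, now with $r_\ell=r$, and shares no other place with $\mathcal C(V)$.

\emph{The pump for (a).} Each $r_i$ starts with one token. For $1\le i\le\ell$, add a transition $m_i\colon r_{i-1}\to r_i$, and attach a scaling column to $(m_i,r_i)$. By (F1), firing $m_i$ a total of $N$ times leaves at least $2^N$ tokens in $r_i$. So $r$ can receive at least $\tow(\ell)$ tokens.

\emph{The pump for (b).} The place $r_0$ starts with two tokens, and the others are empty. For $1\le i\le\ell$, add places $a_i,b_i$ and the transitions
\[
\mathit{split}_i\colon r_{i-1}\to a_i+b_i,\qquad
m_i\colon b_i\to r_i,\qquad
\mathit{move}_i\colon a_i'\to r_i .
\]
Attach a copy column to $(m_i,a_i)$. Here $a_i'$ is an auxiliary place at which this column has a non-zero entry. A topological order of this stage is $r_{i-1}$, $\mathit{split}_i$, $b_i$, $m_i$, the place $a_i$ among its auxiliary places, $\mathit{move}_i$ and $r_i$. Given $N$ tokens in $r_{i-1}$, fire $\mathit{split}_i$ $N$ times. Then repeat the following $N$ times: fire $m_i$ once and $\mathit{move}_i$ $N$ times. This is possible by (F1), and it leaves at least $N^2$ tokens in $r_i$. So $r$ can receive at least $2^{2^\ell}$ tokens.

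\emph{Removing the leftovers.} Let $p$ range over $e$ and all places of the pump, including the auxiliary ones. For each $p$, add new places $o_p,o_p'$ and a transition $\mathit{clear}_p\colon o_p\to o_p'$. Put it at the beginning of the topological order, and attach a reset column to $(\mathit{clear}_p,p)$.

The initial marking consists of $q_0$, the initial tokens of the pump, and one token in each $o_p$. The target is $q_f+\sum_p o_p'$. If the machine accepts within $B(\ell)$ steps, then we run the pump, simulate the machine, and fire each $\mathit{clear}_p$. By (F2), this reaches the target. Conversely, a run to the target ends with $c$ empty, so it is orderly, and the machine accepts by Claim~\ref{clm:core}.

The net is proper and acyclic, has polynomial size, and its tests are admissible. Lemmas~\ref{lem:zero} and~\ref{lem:wrap} finish the reduction.
\end{proof}

\subsection{Reachability in Acyclic Affine Petri Nets}

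We prove Theorem~\ref{thm:petri} in two parts.

\subsubsection*{Part One: one special transition}

Let $V$ be a VAS without tests. Delete $r$ and $e$ from $\mathcal C(V)$, so that $s$ needs no tokens. By Claim~\ref{clm:core}, $\vec y$ is reachable from $\vec x$ in this net exactly if it is in $V$. The latter problem is \class{Ackermann}-hard~\cite{CO21,Ler21}, and Lemma~\ref{lem:zero} replaces the only test by one special transition.

For the upper bound, let $t$ be the only special transition, and let its only non-trivial column be a reset or a transfer at the place $p$. A VAS with control states can simulate $t$ as follows. It subtracts $\pre t$. It then repeatedly removes a token from $p$ and adds that column. Finally it tests $p$ for zero and adds $\post t$. Only one counter is ever tested. Reachability in such systems is in \class{Ackermann}, as a special case of the result for nested zero tests by Guttenberg, Czerwi\'nski and Lasota~\cite{GCL25}.

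\subsubsection*{Part Two: two special transitions}

The clock already uses one test, and a second would seem to give only one testable counter. We therefore make both tests serve as clocks. The configuration of a counter machine is kept in one of two \emph{banks}, while the test of the other bank drives the simulation. A zero test of the machine is simulated by changing banks.

\paragraph{The banks.}
Fix a counter machine. For $b\in\{0,1\}$, the bank $D_b$ has the following coordinates:
\begin{itemize}
\item \emph{control} coordinates $q^b$ for each state $q$, and $\iota^b,\hat\iota^b$ for each zero-test instruction $\iota$;
\item a \emph{working} coordinate $x^b$ and an \emph{outgoing} coordinate $\bar x^b$ for each counter $x$.
\end{itemize}
We define a set $V$ of \emph{steps}, for both values of $b$. An instruction from $q$ to $q'$ that increments or decrements $x$ gives the step $q'^b-q^b\pm x^b$. An instruction $\iota$ from $q$ to $q'$ that tests $x$ gives the steps
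\begin{align*}
&\iota^b-q^b &&\text{(enter)},\\
&\hat\iota^b-\iota^b+\bar y^b-y^b\ \text{ for each counter $y\ne x$},\quad\text{and}\quad\iota^b-\hat\iota^b &&\text{(pack)},\\
&q'^{1-b}-\iota^b &&\text{(switch)}.
\end{align*}
The set $W$ of \emph{free moves} consists of the vectors $x^{1-b}-\bar x^b$, for all counters $x$ and both $b$. No free move decreases a working coordinate or increases an outgoing one.

A vector is \emph{legal} if it is non-negative and vanishes on at least one bank. A \emph{round} leads from a legal vector to a legal vector by adding exactly one step and any number of free moves.

\begin{claim}\label{clm:banks}
The machine accepts if and only if a sequence of rounds leads from $q_0^0$ to $q_f^0$ or to $q_f^1$.
\end{claim}

\begin{proof}
An increment or a decrement is simulated by one round. To simulate a successful test of $x$, enter, pack all the other counters completely, and switch. In the switching round, free moves carry all outgoing tokens to the other bank. So an accepting computation gives the required rounds.

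Conversely, consider rounds starting from $q_0^0$. Every step moves a token from one control coordinate to a different one, and free moves do not affect these coordinates. So there is always exactly one control token, and each step moves it. If this token is in $D_b$, then the vector vanishes on $D_{1-b}$. Define the \emph{value} of a counter $x$ as the total content of its four coordinates. We maintain the following invariant. If the control token is on some $q^b$, then all outgoing coordinates are zero. If it is on $\iota^b$ or $\hat\iota^b$, and $\iota$ tests $x$, then $\bar x^b$ is zero.

Suppose that the step of a round is not a switch. Then it does not affect $D_{1-b}$, and the result must vanish on $D_{1-b}$. A free move $x^{1-b}-\bar x^b$ would make $x^{1-b}$ positive, and a free move $x^b-\bar x^{1-b}$ would make $\bar x^{1-b}$ negative. So the round has no free moves. Hence increments and decrements are simulated exactly, entering and packing preserve all values, and the invariant is kept.

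Suppose that the step is the switch of an instruction that tests $x$. The result must vanish on $D_b$. Nothing in this round decreases $x^b$, so it was already zero. By the invariant, $\bar x^b$ was zero too, so $x$ has value zero, as the test requires. The round preserves all values. The outgoing coordinates of $D_{1-b}$ were zero and cannot increase, so the invariant is kept.

Thus the vectors whose control token is on a state trace a computation of the machine.
\end{proof}

\paragraph{The net.}
The places are $D_0\cup D_1$, a place $c$, a place $h_{\vec v}$ for each $\vec v\in V\cup W$, and two places $z_0,z_1$. The transitions are
\begin{align*}
t^+_{\vec v}&\colon\vec0\to\vec v_++h_{\vec v} &&\text{for }\vec v\in V\cup W,\\
t^-_{\vec v}&\colon\vec v_-+h_{\vec v}+c\to\vec0 &&\text{for }\vec v\in V,\\
t^-_{\vec v}&\colon\vec v_-+h_{\vec v}\to\vec0 &&\text{for }\vec v\in W,\\
s_b&\colon\vec0\to c,\ \text{ testing }z_b &&\text{for }b\in\{0,1\}.
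\end{align*}
The place $z_b$ keeps the total content of the set $Z_b$ formed by $D_b$, $c$ and all $h_{\vec v}$. That is, a transition that consumes or produces $m$ tokens in $Z_b$ does the same in $z_b$, and $z_b$ has this total in the initial and target markings. We omit $z_0$ and $z_1$ when writing markings. In effect, $s_b$ tests all of $Z_b$.

Every transition only produces or only consumes. Listing the producers, then the places, and then the consumers shows that the net is acyclic and that its two tests are admissible.

We claim that $q_f^b$ is reachable from $q_0^0+c$ exactly if a sequence of rounds leads from $q_0^0$ to $q_f^b$. Given a run, cut it at the firings of $s_0$ and $s_1$. Each piece starts at a marking $\vec x+c$ and ends at a marking $\vec x'$, where $\vec x$ and $\vec x'$ are legal vectors over $D_0\cup D_1$. This is ensured by the tests and by the choice of the initial and target markings. All $h_{\vec v}$ are empty at both ends of the piece, so $t^+_{\vec v}$ and $t^-_{\vec v}$ fire equally often in it. Exactly one token is consumed from $c$, so exactly one step is used. Thus the piece is a round.

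Conversely, we simulate a round by firing all its producers and then all its consumers. The consumers can fire because the result is non-negative. Unless the round is the last one, we then fire $s_0$ or $s_1$, which is possible because the result is legal. There is at least one round, since $q_0\ne q_f$.

By Claim~\ref{clm:banks}, acceptance reduces to two reachability questions about this net. Lemma~\ref{lem:zero} replaces its two tests by two special transitions. For the family consisting of the $1\times1$ zero matrix, these are two reset edges. This completes the proof of Theorem~\ref{thm:petri}.\qed

\begin{thebibliography}{99}
\small

\bibitem{Aal98} W.~M.~P. van der Aalst. The application of Petri nets to workflow management. \emph{J. Circuits Syst. Comput.}, 8(1):21--66, 1998.

\bibitem{ACJT96} P.~A. Abdulla, K.~\v{C}er\=ans, B.~Jonsson, and Y.-K. Tsay. General decidability theorems for infinite-state systems. In \emph{LICS}, 1996.

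\bibitem{AK76} T.~Araki and T.~Kasami. Some decision problems related to the reachability problem for Petri nets. \emph{Theor. Comput. Sci.}, 3(1):85--104, 1976.

\bibitem{BFHMO24} M.~Blondin, A.~Finkel, P.~Hofman, F.~Mazowiecki, and P.~Offtermatt. Soundness of reset workflow nets. In \emph{LICS}, 2024.

\bibitem{BR21} M.~Blondin and M.~Raskin. The complexity of reachability in affine vector addition systems with states. \emph{Log. Methods Comput. Sci.}, 17(3), 2021.

\bibitem{BFP12} R.~Bonnet, A.~Finkel, and M.~Praveen. Extending the Rackoff technique to affine nets. In \emph{FSTTCS}, pages 301--312, 2012.

\bibitem{CEP95} A.~Cheng, J.~Esparza, and J.~Palsberg. Complexity results for 1-safe nets. \emph{Theor. Comput. Sci.}, 147:117--136, 1995.

\bibitem{CCHMS23} D.~Chistikov, W.~Czerwi\'nski, P.~Hofman, F.~Mazowiecki, and H.~Sinclair-Banks. Acyclic Petri and workflow nets with resets. In \emph{FSTTCS}, pages 16:1--16:18, 2023. Full version: arXiv:2310.01992.

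\bibitem{CO21} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, pages 1229--1240, 2021.

\bibitem{DFS98} C.~Dufourd, A.~Finkel, and Ph.~Schnoebelen. Reset nets between decidability and undecidability. In \emph{ICALP}, pages 103--115, 1998.

\bibitem{FFSS11} D.~Figueira, S.~Figueira, S.~Schmitz, and Ph.~Schnoebelen. Ackermannian and primitive-recursive bounds with Dickson's lemma. In \emph{LICS}, pages 269--278, 2011.

\bibitem{FMP04} A.~Finkel, P.~McKenzie, and C.~Picaronny. A well-structured framework for analysing Petri net extensions. \emph{Inf. Comput.}, 195(1--2):1--29, 2004.

\bibitem{FMR68} P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg. Counter machines and counter languages. \emph{Math. Syst. Theory}, 2(3):265--283, 1968.

\bibitem{GCL25} R.~Guttenberg, W.~Czerwi\'nski, and S.~Lasota. Reachability and related problems in vector addition systems with nested zero tests. In \emph{LICS}, 2025. arXiv:2502.07660.

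\bibitem{KH26} T.~Kucharek and P.~Hofman. Integer reachability in VASS with transfers: a refined complexity analysis. arXiv:2610.01440, 2026.

\bibitem{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In \emph{FOCS}, pages 1241--1252, 2021.

\bibitem{LS19} J.~Leroux and S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. In \emph{LICS}, 2019.

\bibitem{Lip76} R.~J. Lipton. The reachability problem requires exponential space. Research report, Yale University, 1976.

\bibitem{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Rac78} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.}, 6:223--231, 1978.

\bibitem{Sch16} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans. Comput. Theory}, 8(1), 2016.

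\bibitem{Sch10} Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. In \emph{MFCS}, pages 616--628, 2010.

\end{thebibliography}

\end{document}
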